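\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defa}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The possible dispersion rates of non-locally finite crystals}
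\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all dispersive estimates that can hold on a periodic graph with non-negative, symmetric and summable edge weights. For an arbitrary function $\omega\ge0$, some such graph satisfies $\|\ee^{-\ii t\cH}\|_{\ell^1\to\ell^\infty}\lesssim \ee^{-\omega(t)}$ if and only if $\int_1^\infty t^{-2}\sup_{s\le t}\omega(s)\,\dd t<\infty$. Every admissible rate is attained over $\Z$, and also by an arbitrarily small perturbation of any given crystal. This solves a problem of Kerner, Post, Sabri and T\"aufer and answers a question of Leclerc, Sabri and Sahlsten on super-polynomial dispersion. Necessity comes from an entropy inequality which is stronger than the Paley--Wiener obstruction and does not use periodicity. We also find the optimal dispersion exponent in dimension one for $\alpha$-H\"older Floquet functions, for weights $O(|k|^{-p})$ with $1<p<\frac32$, and for monotone weights. It equals $\frac1{2\alpha}$, $\frac1{2p-1}$ and $\frac12$, respectively.
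\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the speed at which a quantum wave can flatten out on a crystal, that is, on a $\Z^d$-periodic graph $\Gamma$ with a finite fundamental cell and summable edge weights. A vertex may have infinitely many neighbours. If $\cH_\Gamma$ is the Schr\"odinger operator of $\Gamma$, the flattening is measured by
\[
\Phi_\Gamma(t):=\|\ee^{-\ii t\cH_\Gamma}\|_{\ell^1\to\ell^\infty}.
\]

For the nearest-neighbour graph $\Z$ the sharp rate is $t^{-1/3}$, and Damanik, Fillman and Young \cite{DFY} proved that this bound survives any periodic potential. Kerner, Post, Sabri and T\"aufer \cite{KPST} found that long edges can accelerate dispersion. By their Theorem~1.1(1), joining each $n\in\Z$ to $n+k$ with weight $w(k)=k^{-2}$ gives $\Phi_\Gamma(t)\lesssim t^{-1/2}$. They asked for the fastest possible speed in dimension one, in the form of a sharp universal lower bound on $\Phi_\Gamma$ \cite[Problem~9.9]{KPST}.

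The best results so far are due to Leclerc, Sabri and Sahlsten \cite{LSS}. Using Weierstrass functions and a Dolgopyat-type argument, they construct for every $N$ a crystal over $\Z$ with $\Phi_\Gamma(t)\lesssim t^{-N}$. They also show that exponential decay is impossible. They leave open whether any crystal disperses faster than all polynomials \cite[\S\,1.6(d)]{LSS}. Our main result identifies all possible rates.

\begin{thm}\label{thm:main}
Let $\omega:[0,\infty)\to[0,\infty)$ be an arbitrary function, put $\omega^*(t):=\sup_{s\le t}\omega(s)$, and consider the estimate
\begin{equation}\label{eq:disp}
\Phi_\Gamma(t)\le C\,\ee^{-\omega(t)}\qquad\text{for some $C$ and all }t\ge0.
\end{equation}
The following are equivalent.
\begin{enumerate}[\rm (1)]
\item Some crystal, of any dimension and with any fundamental cell, satisfies \eqref{eq:disp}.
\item $\displaystyle\int_1^\infty\frac{\omega^*(t)}{t^2}\,\dd t<\infty$.
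\item Some crystal over $\Z$ with a one-element fundamental cell and edges of lengths $1,2,4,8,\dots$ satisfies \eqref{eq:disp}.
\item For every crystal $\Gamma_0$ and every $\eps>0$, one can add edge weights to $\Gamma_0$, of total size less than $\eps$ at each vertex, so that the resulting crystal satisfies \eqref{eq:disp}.
\end{enumerate}
\end{thm}

Thus the rate $\exp(-t/(\log t)^{1+\eps})$ occurs for every $\eps>0$, while $\exp(-ct/\log t)$ occurs for no $c>0$. There is no fastest rate, since (2) is preserved when $\omega$ is doubled. The examples are explicit. For instance, if the weight $j^{-2}$ in the graph of \cite{KPST} is moved from distance $j$ to distance $2^{j-1}$, then $t^{-1/2}$ improves to $\ee^{-c\sqrt t}$, and up to the value of $c$ no placement of these weights does better (Proposition~\ref{prp:stretched}).

Let us compare Theorem~\ref{thm:main} with classical Fourier analysis. The return amplitude $\langle\delta_v,\ee^{-\ii t\cH_\Gamma}\delta_v\rangle$ is the Fourier transform of a compactly supported measure. For increasing $\omega$, the necessity of (2) therefore follows from the logarithmic integral of Paley and Wiener \cite{PW}. Ingham \cite{Ing} proved sufficiency of this kind of condition for compactly supported functions, and our choice of weights imitates his infinite product. What has to be added is a realisation by a graph, with a bound that is uniform over all matrix entries.

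For general $\omega$ the classical theory suggests the wrong answer. The function
\[
\omega(t)=\sum_{n\ge4}\max\{0,\ 2^n/n-|t-2^n|\}
\]
is Lipschitz and satisfies $\int_1^\infty\omega(t)t^{-2}\dd t<\infty$. By the Beurling--Malliavin theorem \cite{BM}, some non-zero compactly supported function has Fourier transform bounded by $\ee^{-\omega(|t|)}$. Yet (2) fails, so no crystal disperses at this rate. Indeed, by Theorem~\ref{thm:main}, a bound $\Phi_\Gamma(2^n)\lesssim\exp(-\eps_n2^n)$ with $\eps_n\ge0$ is possible exactly when $\sum\eps_n<\infty$. This stronger obstruction comes from an inequality for the Shannon entropy of the wave, Theorem~\ref{thm:entropy}.

Our second result gives the best speed when the weights or the Floquet function $h(\theta)=\sum_kw(k)\ee^{2\pi\ii k\theta}$ are constrained.

\begin{thm}\label{thm:poly}
Consider crystals over $\Z$ with a one-element fundamental cell, and times $t\ge2$.
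\begin{enumerate}[\rm (1)]
\item Let $0<\alpha<1$. If $h$ is $\alpha$-H\"older on some interval, then $\Phi_\Gamma(t)\gtrsim t^{-1/(2\alpha)}$. There is a crystal with $h\in C^\alpha(\T)$ and $\Phi_\Gamma(t)\lesssim t^{-1/(2\alpha)}(\log t)^{1+3/\alpha}$.
\item Let $1<p<\frac32$. If $w(k)\lesssim|k|^{-p}$, then $\Phi_\Gamma(t)\gtrsim t^{-1/(2p-1)}$. There is a crystal with $|k|^{-p}\le w(k)\le2|k|^{-p}$ for $k\ne0$ and $\Phi_\Gamma(t)\lesssim t^{-1/(2p-1)}(\log t)^3$.
\item If $(w(k))_{k\ge1}$ is eventually non-increasing, or if $\sum_kk^2w(k)^2<\infty$, then $\Phi_\Gamma(t)\gtrsim t^{-1/2}$.
\end{enumerate}
\end{thm}

By (3), the graph $w(k)=k^{-2}$ has the fastest rate among all monotone weights. The exponent $\frac1{2\alpha}$ is familiar from fractional Brownian motion \cite{Kah85} and from prevalent H\"older paths \cite{GG}. The point of (1) is that it can be reached with non-negative summable Fourier coefficients. Table~\ref{tab} compares our results with the earlier ones. Note that the obstruction $t^{-1/\alpha}$ quoted there from \cite{LSS} needs H\"older continuity at only one point.

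\begin{table}[ht]
\begin{tabular}{|p{3.1cm}|p{5.4cm}|p{4.7cm}|}
\hline
Crystals & Previously known & This paper\\
\hline\hline
Arbitrary & Every $t^{-N}$ occurs, $\ee^{-ct}$ does not \cite{LSS}. & $\ee^{-\omega(t)}$ occurs if and only if $\int_1^\infty\omega^*(t)t^{-2}\dd t<\infty$.\\
\hline
$h\in C^\alpha$, $0<\alpha<1$ & $t^{-c/\alpha}$ occurs for small $\alpha$, $o(t^{-1/\alpha})$ does not \cite{LSS}. & Optimal exponent $\frac1{2\alpha}$.\\
\hline
$w(k)\lesssim|k|^{-p}$, \mbox{$1<p<\frac32$} & $t^{-1/2}$ occurs \cite{KPST}. & Optimal exponent $\frac1{2p-1}$.\\
\hline
Monotone weights & $t^{-1/2}$ occurs \cite{KPST}, nothing faster than $t^{-1}$ does \cite{LSS}. & Optimal rate $t^{-1/2}$.\\
\hline
\end{tabular}
\caption{Known and new dispersion rates}\label{tab}
\end{table}

We fix notation in \S\,\ref{sec:setup}. The fast crystals are constructed in \S\,\ref{sec:lac}, and the entropy inequality in \S\,\ref{sec:entropy} completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:poly} is proved in \S\,\ref{sec:poly}. Open problems are collected in \S\,\ref{sec:conc}, and two probabilistic lemmas are proved in Appendix~\ref{app}.

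\section{Crystals and their propagators}\label{sec:setup}

\subsection{Graphs and operators}
We work in the framework of \cite[\S\,2]{KPST}.

\begin{defa}[Crystal]
A \emph{crystal} $\Gamma$ is a connected graph on $\Z^d\times\{1,\dots,\nu\}$ in which $(x,i)$ is joined to $(x+k,j)$ with weight $w_{ij}(k)\ge0$, together with a potential $Q\in\R^\nu$. We require $w_{ji}(-k)=w_{ij}(k)$, $w_{ii}(0)=0$ and $\sum_kw_{ij}(k)<\infty$. Its Schr\"odinger operator is
\[
(\cH_\Gamma\psi)_i(x)=\sum_{j=1}^\nu\sum_{k\in\Z^d}w_{ij}(k)\psi_j(x+k)+Q_i\psi_i(x).
\]
\end{defa}

The operator $\cH_\Gamma$ is bounded on $\ell^1$, and bounded and self-adjoint on $\ell^2$. We have
\[
\Phi_\Gamma(t)=\sup_{u,v}|\langle\delta_u,\ee^{-\ii t\cH_\Gamma}\delta_v\rangle|\le1.
\]
This is even in $t$, so we only consider $t\ge0$. Constants implied by $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the crystal, but never on $t$.

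\subsection{The case $d=\nu=1$}
Here the potential only contributes a phase, so we take $Q=0$ and write $w=w_{11}$. With $(\cA_N\phi)(n):=\phi(n+N)+\phi(n-N)$ we have $\cH_\Gamma=\sum_{k\ge1}w(k)\cA_k$. The Fourier transform turns $\cH_\Gamma$ into multiplication by the \emph{Floquet function} $h(\theta)=2\sum_{k\ge1}w(k)\cos2\pi k\theta$ on $\T=\R/\Z$. Hence
\[
\Phi_\Gamma(t)=\sup_{n\in\Z}|c_n(t)|,\qquad c_n(t):=\int_\T\ee^{-\ii th(\theta)}\ee^{-2\pi\ii n\theta}\,\dd\theta.
\]
The operators $\cA_N$ commute, and the Jacobi--Anger expansion gives
\begin{equation}\label{eq:JA}
(\ee^{-\ii\tau\cA_N}\phi)(n)=\sum_{m\in\Z}(-\ii)^mJ_m(2\tau)\,\phi(n-mN).
\end{equation}
For $0\le\tau\le1$, the power series of the Bessel functions yield
\begin{equation}\label{eq:bessel}
|J_m(2\tau)|\le\frac{\tau^{|m|}}{|m|!},\qquad 0\le J_0(2\tau)\le1-\tau^2+\frac{\tau^4}4.
\end{equation}

\begin{lem}\label{lem:l1}
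For all $\tau\ge0$ and $N\ge1$ we have $\|\ee^{-\ii\tau\cA_N}\|_{\ell^1\to\ell^1}\le(1+\tau)^3$.
\end{lem}
\begin{proof}
For $\tau\le1$ the norm is at most $\ee^{2\tau}\le(1+\tau)^3$. Parseval's identity gives $\sum_m(1+m^2)J_m(2\tau)^2=1+2\tau^2$. So for $\tau\ge1$, Cauchy--Schwarz yields $\sum_m|J_m(2\tau)|\le2\sqrt{1+2\tau^2}\le(1+\tau)^3$.
\end{proof}

\section{Fast dispersion on lacunary crystals}\label{sec:lac}

If the edges of different lengths pointed in independent directions, as on a lattice $\Z^\infty$, the propagator would factorise. Each weight of size about $1/t$ would then lower its supremum by a fixed factor. We show that lacunary lengths provide enough independence for this, as they do for Riesz products. The bookkeeping uses the norms
\[
\|\phi\|_{(s)}:=\sup_{n\in\Z}\ee^{s|n|}|\phi(n)|,\qquad s\ge0.
\]

\subsection{Edges of a single length}

\begin{lem}\label{lem:step}
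Let $0<\tau\le\frac16$ and $N\ge1$. Put $s=\frac1N\log\frac6\tau$ and $s'=\frac1N\log\frac1{6\tau}$. Then
\[
\|\ee^{-\ii\tau\cA_N}\phi\|_{(s')}\le\Big(1-\frac{\tau^2}2\Big)\|\phi\|_{(s)}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:JA}, $\ee^{s'|n|}|(\ee^{-\ii\tau\cA_N}\phi)(n)|\le\Psi(n/N)\|\phi\|_{(s)}$, where
\[
\Psi(y):=\sum_{m\in\Z}|J_m(2\tau)|\,(6\tau)^{-|y|}\,(\tau/6)^{|y-m|}.
\]
Between two consecutive integers, each term is a multiple of the exponential of an affine function. So $\Psi$ is convex there, and it suffices to bound it on $\Z$. By \eqref{eq:bessel},
\[
\Psi(0)\le1-\tau^2+\frac{\tau^4}4+2\big(\ee^{\tau^2/6}-1\big)\le1-\frac{\tau^2}2.
\]
Now let $y$ be a non-zero integer. The term $m=0$ is at most $36^{-|y|}\le\frac1{36}$. In the other terms we use $|y|\le|m|+|y-m|$ and $6\tau\le1$, which give $(6\tau)^{-|y|}(\tau/6)^{|y-m|}\le(6\tau)^{-|m|}$. Hence
\[
\Psi(y)\le\frac1{36}+2\big(\ee^{1/6}-1\big)<\frac12<1-\frac{\tau^2}2.\qedhere
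\]
\end{proof}

\subsection{Edges of lacunary lengths}

\begin{prp}\label{prp:lac}
Let $0<\mu<1$ and $\lambda\mu>1$, and put $\tau_*:=(\mu\,6^{-\lambda-1})^{1/(\lambda-1)}<\frac16$. Let $(N_j)_{j\ge0}$ be positive integers and $(a_j)_{j\ge0}$ a positive summable sequence with
\[
N_{j+1}\ge\lambda N_j,\qquad\mu a_j\le a_{j+1}\le a_j.
\]
Let $\cB=\sum_ja_j\cA_{N_j}$. Given $t>0$, let $I$ be the first index with $ta_I\le\tau_*$. Then every $\phi$ supported in $[-K,K]$ satisfies
\[
\|\ee^{-\ii t\cB}\phi\|_\infty\le\ee^{6/(\lambda\mu-1)}\Big(\frac6{ta_I}\Big)^{K/N_I}\exp\Big(-\frac12\sum_{j\ge I}t^2a_j^2\Big)\|\phi\|_2.
\]
\end{prp}
\begin{proof}
Write $\tau_j=ta_j$. For $j\ge I$ put $s_j=\frac1{N_j}\log\frac6{\tau_j}$ and $s_j'=\frac1{N_j}\log\frac1{6\tau_j}$.

We first treat the short edges $\cB':=\sum_{j<I}a_j\cA_{N_j}$ by a Combes--Thomas conjugation \cite{CT}. Let $x$ be the position operator and $s=s_I$. The operator $\ee^{\pm sx}\cA_N\ee^{\mp sx}$ is a convolution whose symbol has imaginary part at most $2\sinh(sN)$ in modulus. Therefore
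\[
\|\ee^{\pm sx}\ee^{-\ii t\cB'}\ee^{\mp sx}\|_{\ell^2\to\ell^2}\le\exp\Big(2\sum_{j<I}\tau_j\sinh(sN_j)\Big).
\]
For $j<I$ we have $\tau_j\le\mu^{j-I}\tau_I$. By convexity of $\sinh$ on $[0,\infty)$ we also have
\[
\sinh(sN_j)\le\lambda^{j-I}\sinh(sN_I)\le3\lambda^{j-I}/\tau_I.
\]
So the exponent is at most $6\sum_{i\ge1}(\lambda\mu)^{-i}=6/(\lambda\mu-1)$, and
\begin{equation}\label{eq:start}
\|\ee^{-\ii t\cB'}\phi\|_{(s_I)}\le\max_\pm\|\ee^{\pm sx}\ee^{-\ii t\cB'}\phi\|_2\le\ee^{6/(\lambda\mu-1)}(6/\tau_I)^{K/N_I}\|\phi\|_2.
\end{equation}

For $j\ge I$, the inequality $\tau_j\le\tau_*$ means that $(6\tau_j)^\lambda\le\mu\tau_j/6$. Consequently
\[
N_{j+1}s_j'\ge\lambda\log\frac1{6\tau_j}\ge\log\frac6{\mu\tau_j}\ge\log\frac6{\tau_{j+1}},
\]
that is, $s_j'\ge s_{j+1}$. Starting from \eqref{eq:start}, we may thus apply Lemma~\ref{lem:step} successively to the factors $\ee^{-\ii\tau_j\cA_{N_j}}$, $j=I,\dots,L$. Each application gains a factor $1-\tau_j^2/2\le\ee^{-\tau_j^2/2}$. Finally we use $\|\cdot\|_\infty\le\|\cdot\|_{(s_L')}$ and let $L\to\infty$. The partial products converge to $\ee^{-\ii t\cB}$ in operator norm on $\ell^2$.
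\end{proof}

Taking $\phi=\delta_0$ and $K=0$ gives a bound on $\|\ee^{-\ii t\cB}\|_{\ell^1\to\ell^\infty}$. From now on we fix $\lambda=2$ and $\mu=\frac34$, so that $\tau_*=\frac1{288}$ and $\ee^{6/(\lambda\mu-1)}=\ee^{12}$.

\begin{rem}
For geometric weights $a_j=\mu^j$ the sum $\sum_{j\ge I}t^2a_j^2$ stays bounded, so Proposition~\ref{prp:lac} does not recover the results of \cite{LSS} on Weierstrass crystals. Our gain comes from having many weights of comparable size.
\end{rem}

\subsection{Graphs with a prescribed rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (2)$\Rightarrow$(3)} and {\rm (2)$\Rightarrow$(4)}]
Let $T_n=(4/3)^n$. Since $\omega^*$ is non-decreasing, $\int_{T_n}^{T_{n+1}}\omega^*(t)t^{-2}\dd t\ge\omega^*(T_n)/(4T_n)$. Thus (2) gives $\sum_n\omega^*(T_n)/T_n<\infty$.

Fix $n_0\ge0$. Let the sequence $(a_j)$ consist of consecutive blocks indexed by $n\ge n_0$, where block $n$ has
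\[
L_n:=1+\lceil4\tau_*^{-2}\omega^*(T_n)\rceil\quad\text{terms, all equal to }\tau_*/T_n.
\]
Then $\frac34a_j\le a_{j+1}\le a_j$. The sum $\sum_ja_j=\tau_*\sum_{n\ge n_0}L_n/T_n$ is finite, and it tends to $0$ as $n_0\to\infty$. Let $I_n$ be the first index of block $n$.

Suppose that $T_{n-1}<t\le T_n$ with $n>n_0$. In Proposition~\ref{prp:lac} we then have $I=I_n$ and $ta_I>\frac34\tau_*$, so
\[
\frac12\sum_{j\ge I}t^2a_j^2\ge\frac9{32}\tau_*^2L_n\ge\omega(t).
\]
Put $C_0=8\ee^{12}/\tau_*$. For any lengths with $N_{j+1}\ge2N_j$ we obtain
\begin{equation}\label{eq:two}
\|\ee^{-\ii t\cB}\phi\|_\infty\le C_0\ee^{-\omega(t)}\|\phi\|_2\qquad\text{if }\operatorname{supp}\phi\subset[-N_{I_n},N_{I_n}].
\end{equation}
In particular $\|\ee^{-\ii t\cB}\|_{\ell^1\to\ell^\infty}\le C_0\ee^{-\omega(t)}$. Times $t\le T_{n_0}$ only affect the constant in \eqref{eq:disp}, because $\Phi_\Gamma\le1$ and $\omega^*(T_{n_0})<\infty$. The choice $N_j=2^j$ gives $w(1)>0$, hence a connected graph, and proves (3).

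For (4), take $n_0$ so large that $2\sum_ja_j<\eps$. Let $v$ run over the vertices $(0,i)$ and put $\psi^v_t=\ee^{-\ii t\cH_{\Gamma_0}}\delta_v$. The set $\{\psi^v_t:0\le t\le T_n\}$ is compact in $\ell^1$. So there is $K_n$ such that, for all $v$ and $t\le T_n$, the restriction of $\psi_t^v$ to $\{|x_1|>K_n\}$ has $\ell^1$-norm at most $1$. Choose the lengths so that $N_{j+1}\ge2N_j$ and $N_{I_n}\ge K_n$ for all $n\ge n_0$. Add $a_j$ to $w_{ii}(\pm N_je_1)$ for all $i$ and $j$, and call the new crystal $\Gamma$.

Then $\cH_\Gamma=\cH_{\Gamma_0}+\cB$, with $\cB$ acting in the variable $x_1$. Being a sum of lattice translations, $\cB$ commutes with $\cH_{\Gamma_0}$, so $\ee^{-\ii t\cH_\Gamma}\delta_v=\ee^{-\ii t\cB}\psi^v_t$. Let $T_{n-1}<t\le T_n$ with $n>n_0$. On each line in the $x_1$-direction we can write $\psi^v_t=\phi+\phi'$, where $\phi$ is supported in $[-K_n,K_n]$, $\|\phi\|_2\le1$ and $\|\phi'\|_1\le1$. We apply \eqref{eq:two} to $\phi$ and the $\ell^1\to\ell^\infty$ bound to $\phi'$. By periodicity, this gives $\Phi_\Gamma(t)\le2C_0\ee^{-\omega(t)}$.
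\end{proof}

\subsection{A graph with stretched exponential dispersion}

\begin{prp}\label{prp:stretched}
Let $p>1$, and let $\Gamma$ be the crystal over $\Z$ with $w(\pm2^{j-1})=j^{-p}$ for $j\ge1$ and $w(k)=0$ otherwise. There are $c,C>0$ such that
\[
\ee^{-Ct^{1/p}}\le\Phi_\Gamma(t)\le C\ee^{-ct^{1/p}}\qquad\text{for all }t\ge0.
\]
The lower bound remains true if the lengths $2^{j-1}$ are replaced by any other distinct lengths.
\end{prp}
\begin{proof}
By unitarity and Lemma~\ref{lem:l1},
\[
1=\sum_n|c_n(t)|^2\le\Phi_\Gamma(t)\sum_n|c_n(t)|\le\Phi_\Gamma(t)\prod_{j\ge1}(1+tj^{-p})^3.
\]
Since $\sum_j\log(1+tj^{-p})\le t^{1/p}\int_0^\infty\log(1+y^{-p})\,\dd y$, the lower bound follows.

For the upper bound, choose $j_0$ with $(j/(j+1))^p\ge\frac34$ for $j\ge j_0$, and apply Proposition~\ref{prp:lac} to the edges with $j\ge j_0$. For large $t$ there are $\gtrsim t^{1/p}$ such indices with $2^{-p}\tau_*\le tj^{-p}\le\tau_*$. By Lemma~\ref{lem:l1}, the remaining edges cost at most a factor $(1+t)^{3j_0}$, which is absorbed by decreasing $c$.
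\end{proof}

\section{A universal speed limit}\label{sec:entropy}

\subsection{An entropy inequality}
The entropy of a probability distribution $q$ on $\Z^d$ is $S(q)=-\sum_xq(x)\log q(x)$. We use the standard facts
\begin{equation}\label{eq:ent}
-\log\max_xq(x)\le S(q)\le S(q*\sigma)\le S(q)+S(\sigma),
\end{equation}
valid for any distributions $q$ and $\sigma$. The next theorem requires neither periodicity nor positivity of the weights.

\begin{thm}[Entropy growth]\label{thm:entropy}
Let $\cH$ be a bounded self-adjoint operator on $\ell^2(\Z^d;\C^\nu)$ whose $\nu\times\nu$ blocks satisfy
\[
\|\cH(x,x+k)\|\le m(k)\quad\text{for all $x$ and all }k\ne0,\qquad M:=\sum_{k\ne0}m(k)<\infty.
\]
Let $\psi_0$ be a unit vector supported at $x=0$. Put $\psi_t=\ee^{-\ii t\cH}\psi_0$ and $P_t(x)=\|\psi_t(x)\|_{\C^\nu}^2$. Then
\[
\int_0^\infty\sup_{0\le s\le t}S(P_s)\,\frac{\dd t}{t^2}\le312\,M.
\]
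\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, remaining implications]
Clearly (3) and (4) each imply (1). Assume (1). We apply Theorem~\ref{thm:entropy} to $\cH_\Gamma$, with $m(k)=\|(w_{ij}(k))_{i,j}\|$ and $\psi_0=\delta_{(0,1)}$. Since $\max_xP_t(x)\le\nu\Phi_\Gamma(t)^2$, the estimates \eqref{eq:disp} and \eqref{eq:ent} give
\[
\omega(t)\le\log C+\tfrac12\log\nu+\tfrac12S(P_t).
\]
Taking suprema and integrating yields (2).
\end{proof}

\subsection{Entropy production along an edge}
For a distribution $q$ and $k\ne0$, define
\[
u_k(q):=\sum_x\min\{q(x),q(x+k)\},\qquad
r_k(q):=\sum_x\sqrt{q(x)q(x+k)}\,\Big|\log\frac{q(x)}{q(x+k)}\Big|,
\]
where terms with $q(x)q(x+k)=0$ are omitted. Put $R(q):=\sum_{k\ne0}m(k)r_k(q)$.

We will see that $R$ bounds the rate of entropy growth. The next lemma says that $r_k(q)$ is small in two opposite situations: when $q$ barely overlaps its translate by $k$, and when it nearly equals this translate.

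\begin{lem}\label{lem:r}
We have $r_k(q)\le3u_k(q)^{1/4}$ and $r_k(q)\le\|q-q(\cdot+k)\|_1\le2$.
\end{lem}
\begin{proof}
Let $a\ge b>0$. From $\log z\le\frac4\ee z^{1/4}$ we get $\sqrt{ab}\log\frac ab\le\frac4\ee a^{3/4}b^{1/4}$. Since $\sum_x\max\{q(x),q(x+k)\}\le2$, H\"older's inequality gives $r_k(q)\le\frac4\ee2^{3/4}u_k(q)^{1/4}$, and $\frac4\ee2^{3/4}<3$. The second claim follows from $\log\frac ab\le\sqrt{a/b}-\sqrt{b/a}$.
\end{proof}

Convolution powers turn a small overlap into near invariance. This is the bound given by Mineka's coupling \cite{Min}; see \cite[Cor.~1.6]{MR} for a sharper form. A proof is included in Appendix~\ref{app}.

\begin{lem}\label{lem:mineka}
Let $q,\sigma$ be distributions with $u_k(q)>0$, let $L\ge1$ be an integer, and put $q'=q^{*L}*\sigma$. Then $\|q'-q'(\cdot+k)\|_1\le2(Lu_k(q))^{-1/2}$.
\end{lem}

The dynamics enters only through the following lemma. For $\sigma=\delta_0$ it implies $S(P_t)\le2Mt$, an analogue of the bounds on entangling rates in \cite{Bra,VMV}. The freedom to choose $\sigma$ is what allows us to go beyond linear growth.

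\begin{lem}\label{lem:prod}
In the setting of Theorem~\ref{thm:entropy}, every distribution $\sigma$ satisfies
\[
S(P_t*\sigma)\le S(\sigma)+t\sup_{0\le s\le t}R(P_s*\sigma).
\]
\end{lem}
\begin{proof}
We take inner products antilinear in the first argument. The map $t\mapsto P_t$ is $C^1$ with values in $\ell^1$. As $\cH(x,x)$ is Hermitian,
\[
\partial_tP_t(x)=\sum_{k\ne0}j_t(x,k),\qquad j_t(x,k):=2\operatorname{Im}\langle\psi_t(x),\cH(x,x+k)\psi_t(x+k)\rangle.
\]
Self-adjointness gives $j_t(x+k,-k)=-j_t(x,k)$. Moreover $|j_t(x,k)|\le2m(k)\sqrt{P_t(x)P_t(x+k)}$.

Put $q_t=P_t*\sigma$ and $\cJ_t(\cdot,k)=j_t(\cdot,k)*\sigma$. Then $\partial_tq_t(x)=\sum_k\cJ_t(x,k)$, and $\cJ_t$ has the same antisymmetry as $j_t$. By Cauchy--Schwarz,
\begin{equation}\label{eq:current}
|\cJ_t(x,k)|\le2m(k)\sqrt{q_t(x)q_t(x+k)}.
\end{equation}
In particular $\sum_{x,k}|\cJ_t(x,k)|\le2M$.

For $0<\eps\le1$ let $\eta_\eps(a)=-\int_0^a(1+\log(b+\eps))\,\dd b$. Since $\eta_\eps'$ is bounded and Lipschitz on $[0,1]$, we may differentiate term by term. We then symmetrise under $(x,k)\mapsto(x+k,-k)$ and find
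\[
\frac{\dd}{\dd t}\sum_x\eta_\eps(q_t(x))=\frac12\sum_{x,k}\cJ_t(x,k)\log\frac{q_t(x+k)+\eps}{q_t(x)+\eps}\le R(q_t).
\]
The inequality uses \eqref{eq:current} and $|\log\frac{a+\eps}{b+\eps}|\le|\log\frac ab|$. Now apply the mean value theorem, noting that $q_0=\sigma$. As $\eps\downarrow0$ we have $-2a\le\eta_\eps(a)\uparrow-a\log a$ on $[0,1]$, so monotone convergence gives the claim.
\end{proof}

\subsection{Summation over time scales}
On each time scale we select a distribution at which the entropy production is nearly maximal, and convolve it into $\sigma$ on all later scales. An edge that has produced entropy is then quickly smoothed out. Its total contribution over all scales turns out to be bounded.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Fix $T_0>0$ and let $T_n=4^nT_0$. We define distributions $\sigma_n$ and $q_n$ recursively, starting from $\sigma_0=\delta_0$. Given $\sigma_n$, put
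\[
R_n:=\sup_{0\le t\le T_n}R(P_t*\sigma_n)\le2M,\qquad F_n:=\sup_{0\le t\le T_n}S(P_t*\sigma_n).
\]
Choose $t_n\in[0,T_n]$ such that $q_n:=P_{t_n}*\sigma_n$ satisfies $R(q_n)\ge R_n/2$, and set
\[
\sigma_{n+1}:=q_n*q_n.
\]

By \eqref{eq:ent}, $S(\sigma_{n+1})\le2F_n$. Lemma~\ref{lem:prod} therefore gives $F_0\le T_0R_0$ and
\[
\frac{F_{n+1}}{T_{n+1}}\le\frac12\,\frac{F_n}{T_n}+R_{n+1}.
\]
Iterating and summing, we obtain
\begin{equation}\label{eq:sumF}
\sum_{n\ge0}\frac{F_n}{T_n}\le2\sum_{n\ge0}R_n\le4\sum_{k\ne0}m(k)\sum_{n\ge0}r_k(q_n).
\end{equation}

We now bound the inner sum for a fixed $k$. Let
\[
U_n:=\max_{0\le j\le n}2^{n-j}u_k(q_j),\qquad\text{so that}\qquad U_{n+1}\ge2U_n.
\]
We have $q_{n+1}=P_{t_{n+1}}*q_n*q_n$. By induction, for each $j\le n$, the distribution $q_n$ is the convolution of $q_j^{*2^{n-j}}$ with some other distribution. Lemmas~\ref{lem:r} and~\ref{lem:mineka} thus give
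\[
r_k(q_n)\le\min\{3U_n^{1/4},\,2U_n^{-1/2}\}.
\]
Indices with $U_n=0$ contribute nothing. We use the first bound when $0<U_n\le1$ and the second when $U_n>1$. Since $U_n$ at least doubles at each step, both sums are dominated by geometric series, and
\[
\sum_{n\ge0}r_k(q_n)\le\frac3{1-2^{-1/4}}+\frac2{1-2^{-1/2}}<26.
\]
Hence the left side of \eqref{eq:sumF} is at most $104M$.

Finally, $S(P_s)\le F_n$ for $s\le T_n$ by \eqref{eq:ent}, and $\int_{T_{n-1}}^{T_n}t^{-2}\dd t=3/T_n$. Thus
\[
\int_{T_0}^\infty\sup_{s\le t}S(P_s)\,\frac{\dd t}{t^2}\le3\sum_{n\ge1}\frac{F_n}{T_n}\le312M.
\]
Letting $T_0\downarrow0$ finishes the proof.
\end{proof}

\section{Regularity and polynomial dispersion}\label{sec:poly}

Throughout this section $d=\nu=1$.

\subsection{Lower bounds}
We use a localised form of the Parseval argument behind Bernstein's theorem on absolutely convergent Fourier series, cf.~\cite{Kah70}. For globally regular $h$ the resulting bound $t^{-1/2}$ is known, see \cite{LSS}.

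\begin{lem}\label{lem:lower}
Let $0<\alpha\le1$, and let $\chi\in C^\infty(\T)$ with $\|\chi\|_2=1$. Suppose that $\|\chi\cdot(h(\cdot+y)-h)\|_2\lesssim|y|^\alpha$ for small $|y|$. Then $\Phi_\Gamma(t)\gtrsim t^{-1/(2\alpha)}$ for $t\ge1$.
\end{lem}
\begin{proof}
Let $f=\chi\ee^{-\ii th}$. Then $\|f\|_2=1$, and $\|f(\cdot+y)-f\|_2\lesssim|y|+t|y|^\alpha$ for small $|y|$. So there is $0<c<\frac12$ such that this norm is at most $1$ whenever $|y|\le y_0:=ct^{-1/\alpha}$. By Parseval's identity,
\[
\sum_n|\widehat f(n)|^2\cos2\pi ny\ge\frac12\qquad\text{for }|y|\le y_0.
\]
We integrate this against $\Lambda(y)=y_0^{-1}\max\{0,1-|y|/y_0\}$. This function has integral $1$ and non-negative Fourier coefficients, whose sum is $\Lambda(0)=1/y_0$. Hence $\|\widehat f\|_\infty^2\ge y_0/2$. On the other hand, $\|\widehat f\|_\infty\le\|\widehat\chi\|_1\Phi_\Gamma(t)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:poly}]
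For (1), take $\chi$ supported in the interior of the given interval. For (2), take $\chi=1$ and $\alpha=p-\frac12$, and note that
\[
\|h(\cdot+y)-h\|_2^2\lesssim\sum_{k\ge1}w(k)^2\min\{1,k^2y^2\}\lesssim|y|^{2p-1}.
\]
If $\sum k^2w(k)^2<\infty$, the same sum is $\lesssim y^2$, and we take $\alpha=1$.

If $w$ is eventually non-increasing, summation by parts gives $\sum_k|k|\,|w(k)-w(k-1)|<\infty$. Therefore
\[
(1-\ee^{2\pi\ii\theta})h(\theta)=\sum_k(w(k)-w(k-1))\ee^{2\pi\ii k\theta}
\]
is of class $C^1$. So $h$ is $C^1$ on $(0,1)$, and we take $\alpha=1$ with $\chi$ supported in $(0,1)$.
\end{proof}

\subsection{Random graphs attaining the exponents}
Consider the random weights
\[
w(\pm k)=w_0(k)+b_k\xi_k,\qquad k\ge1.
\]
Here $w_0\ge0$ is summable and $b_k\ge0$. The $\xi_k\in\{0,1\}$ are independent with $\PP(\xi_k=1)=\rho_k\le\frac12$, and $\sum_kb_k\rho_k<\infty$. The following estimate adapts Kahane's moment method for Gaussian images \cite{Kah85}. Its proof is in Appendix~\ref{app}.

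\begin{lem}\label{lem:moment}
Let $r,K\ge1$ be integers, and suppose that $4rtb_k\le\pi$ for $K<k\le2K$. Then for all $n\in\Z$,
\[
\E|c_n(t)|^{2r}\le\Big(\frac{96r^2}K\Big)^r+\exp\Big(-\frac{t^2K}{40}\min_{K<k\le2K}\rho_kb_k^2\Big).
\]
\end{lem}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:poly}]
Let $t$ be large, and put $\ell=\log t$ and $r=\lceil\ell\rceil$. We make the following choices.

For (1), let $w_0(1)=1$ and $w_0(k)=0$ for $k>1$. For $k$ beyond a fixed threshold let
\[
\rho_k=k^{-1}(\log k)^7,\qquad b_k=k^{-\alpha}(\log k)^{-7},
\]
and let $\rho_k=b_k=0$ below it. Put $K=\lceil(t/\ell^5)^{1/\alpha}\rceil$, $\beta=\alpha$ and $\gamma=\frac1{2\alpha}$.

For (2), let $w_0(k)=b_k=k^{-p}$ and $\rho_k=\frac12$. Put $K=\lceil(t^2/\ell^3)^{1/(2p-1)}\rceil$, $\beta=p-1$ and $\gamma=\frac1{2p-1}$.

In both cases the graph is connected, and almost surely
\[
\sum_{2^j<k\le2^{j+1}}w(k)\lesssim2^{-\beta j}.
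\]
For (2) this is clear. For (1), the sum of the $\xi_k$ over the $j$-th block has mean $\asymp j^7$ and variance at most its mean. By Chebyshev's inequality and Borel--Cantelli, it exceeds twice its mean only finitely often. It follows that
\[
|h(\theta+y)-h(\theta)|\lesssim\sum_j2^{-\beta j}\min\{1,2^j|y|\}\lesssim|y|^\beta,
\]
so $h\in C^\beta(\T)$. Shifting $\theta$ by $\frac1{2n}$ in the definition of $c_n(t)$ gives the first of the two bounds
\begin{equation}\label{eq:net}
|c_n(t)|\lesssim t|n|^{-\beta}\quad(n\ne0),\qquad|c_n(t)-c_n(t')|\le\|h\|_\infty|t-t'|,
\end{equation}
and the second is immediate.

Next we apply Lemma~\ref{lem:moment}. Uniformly for $K<k\le2K$, we have $rtb_k\asymp\ell^{-1}$ in case (1) and $rtb_k\asymp\ell^{5/2}K^{-1/2}$ in case (2). So the hypothesis of the lemma holds for large $t$. In both cases $t^2K\rho_kb_k^2\asymp\ell^3$, whereas $r\log K\asymp\ell^2$. The exponential term is therefore at most $K^{-r}$ for large $t$, and $\E|c_n(t)|^{2r}\le2(96r^2/K)^r$. Put $B=2+\gamma+(1+\gamma)/\beta$. By Markov's inequality,
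\begin{equation}\label{eq:markov}
\PP\big(|c_n(t)|>10\,\ee^{B/2}rK^{-1/2}\big)\le2\ee^{-Br}\le2t^{-B}.
\end{equation}

For each large integer $T$, take a $T^{-\gamma}$-dense set of $O(T^\gamma)$ times in $[T,T+1]$, and all $n$ with $|n|\le T^{(1+\gamma)/\beta}$. These are $O(T^{B-2})$ pairs $(t,n)$. By Borel--Cantelli, almost surely none of the corresponding events \eqref{eq:markov} occurs once $T$ is large. By \eqref{eq:net}, passing to all other times in $[T,T+1]$ and to all larger $|n|$ costs $O(T^{-\gamma})$. Hence, almost surely,
\[
\Phi_\Gamma(t)\lesssim t^{-\gamma}\ell^{1+5/(2\alpha)}\ \text{ in case (1)},\qquad\Phi_\Gamma(t)\lesssim t^{-\gamma}\ell^{1+3/(4p-2)}\ \text{ in case (2)}
\]
for large $t$. These imply the stated bounds, since $\Phi_\Gamma\le1$ covers bounded times.
\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{thm:main} shows that the class of possible dispersive estimates depends neither on the dimension nor on the fundamental cell. By Theorem~\ref{thm:entropy}, it does not grow if one allows complex weights or a non-periodic bounded potential. Part (4) also has a spectral consequence. For $\omega(t)=\sqrt t$, the spectral measure of every $\delta_v$ has a $C^\infty$ density. So every crystal is a limit in operator norm of crystals with purely absolutely continuous spectrum and smooth spectral densities.

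In Theorem~\ref{thm:poly}(1) and (2) the exponents are optimal, but the upper and lower bounds differ by powers of $\log t$. We have not been able to close this gap.

\begin{problem}
For $0<\alpha<1$, is there a crystal with $h\in C^\alpha(\T)$ and $\Phi_\Gamma(t)\lesssim t^{-1/(2\alpha)}$?
\end{problem}

The crystals attaining these exponents are random, which leaves the following question.

\begin{problem}
Do the Weierstrass crystals of \cite{LSS}, with $w(\pm\lambda^j)=\lambda^{-\alpha j}$ and $0<\alpha<1$, satisfy $\Phi_\Gamma(t)=t^{-1/(2\alpha)+o(1)}$?
\end{problem}

\appendix

\section{Two probabilistic lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:mineka}]
Let $u=u_k(q)$, $g(x)=\min\{q(x),q(x+k)\}$ and $\zeta=\frac12(\delta_0+\delta_k)$. Then $(g*\zeta)(x)=\frac12(g(x)+g(x-k))\le q(x)$. So we can write
\[
q=u\,q_1*\zeta+(1-u)q_2
\]
with distributions $q_1=g/u$ and $q_2$. Expanding $q^{*L}$ shows that $q'$ is a mixture of distributions of the form $\zeta^{*Z}*\sigma_Z$, where $Z$ is binomial with parameters $L$ and $u$. By unimodality of the binomial coefficients,
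\[
\|\zeta^{*l}-\zeta^{*l}(\cdot+k)\|_1=2^{1-l}\binom l{\lfloor l/2\rfloor}\le\frac2{\sqrt{l+1}},
\]
and convolving with a distribution does not increase this norm. Jensen's inequality now gives
\[
\|q'-q'(\cdot+k)\|_1\le2\Big(\E\frac1{Z+1}\Big)^{1/2}=2\Big(\frac{1-(1-u)^{L+1}}{(L+1)u}\Big)^{1/2}\le\frac2{\sqrt{Lu}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Let $\epsilon_l=1$ for $1\le l\le r$ and $\epsilon_l=-1$ for $r<l\le2r$. For $\theta\in\T^{2r}$ put $Y_k=\sum_l\epsilon_l\cos2\pi k\theta_l$, so that $|Y_k|\le2r$. We write $|c_n(t)|^{2r}$ as an integral over $\T^{2r}$. The factors involving $n$ and $w_0$ are deterministic and have modulus one, so independence gives
\[
\E|c_n(t)|^{2r}\le\int_{\T^{2r}}\prod_{K<k\le2K}\big|\E\,\ee^{-2\ii tb_kY_k\xi_k}\big|\,\dd\theta.
\]
For $|y|\le\pi$ we have $|\E\ee^{-\ii y\xi_k}|^2=1-4\rho_k(1-\rho_k)\sin^2\frac y2\le\exp(-2\rho_ky^2/\pi^2)$. By hypothesis this applies to $y=2tb_kY_k$. Hence the integrand is at most
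\begin{equation}\label{eq:integrand}
\exp\Big(-\frac{4t^2}{\pi^2}\Big(\min_{K<k\le2K}\rho_kb_k^2\Big)\sum_{K<k\le2K}Y_k^2\Big).
\end{equation}

Let $\delta=4r/K$, and let $\|y\|$ denote the distance from $y$ to $\Z$. Call two distinct indices $l,l'$ \emph{adjacent} if $\|\theta_l+\theta_{l'}\|<\delta$ or $\|\theta_l-\theta_{l'}\|<\delta$. Call $l$ \emph{free} if it is adjacent to no index and $\|2\theta_l\|\ge\delta$.

Suppose that some $l$ is free. We expand products of cosines and use $|\sum_{K<k\le2K}\cos2\pi ky|\le1/(2\|y\|)$ to get
\[
\sum_{K<k\le2K}Y_k\,\epsilon_l\cos2\pi k\theta_l\ge\frac K2-\frac{4r-1}{4\delta}\ge\frac K4.
\]
By Cauchy--Schwarz, $\sum_{K<k\le2K}Y_k^2\ge K/16$. Since $4\pi^2<40$, the quantity \eqref{eq:integrand} is then bounded by the second term in the lemma.

Suppose now that no index is free. Consider the adjacency graph on those indices which are adjacent to at least one other. Two-colour a spanning forest of this graph, take the smaller colour class, and enlarge it to a set $E$ of exactly $r$ indices. Every $l\notin E$ is then adjacent to an element of $E$ or satisfies $\|2\theta_l\|<\delta$. Given $E$ and $(\theta_l)_{l\in E}$, each of the other $r$ variables is thus confined to a set of measure at most $4r\delta+2\delta\le6r\delta$. So the set of $\theta$ without a free index has measure at most
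\[
\binom{2r}r(6r\delta)^r\le(96r^2/K)^r.
\]
On this set we bound the integrand by $1$, which gives the first term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
A.~Beurling and P.~Malliavin, \emph{On Fourier transforms of measures with compact support}, Acta Math. \textbf{107} (1962), 291--309.

\bibitem{Bra}
S.~Bravyi, \emph{Upper bounds on entangling rates of bipartite Hamiltonians}, Phys. Rev. A \textbf{76} (2007), 052319.

\bibitem{CT}
J.~M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem{DFY}
D.~Damanik, J.~Fillman and G.~Young, \emph{Optimal dispersion for discrete periodic Schr\"odinger operators}, arXiv:2505.14475.

\bibitem{GG}
L.~Galeati and M.~Gubinelli, \emph{Prevalence of $\rho$-irregularity and related properties}, arXiv:2004.00872.

\bibitem{Ing}
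A.~E.~Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 29--32.

\bibitem{Kah70}
J.-P.~Kahane, \emph{S\'eries de Fourier absolument convergentes}, Springer, 1970.

\bibitem{Kah85}
J.-P.~Kahane, \emph{Some Random Series of Functions}, second ed., Cambridge University Press, 1985.

\bibitem{KPST}
J.~Kerner, O.~Post, M.~Sabri and M.~T\"aufer, \emph{The curious spectra and dynamics of non-locally finite crystals}, arXiv preprint, November 2024.

\bibitem{LSS}
G.~Leclerc, M.~Sabri and T.~Sahlsten, \emph{Arbitrarily fast quantum dispersion in long-range crystals}, arXiv:2608.27326.

\bibitem{MR}
L.~Mattner and B.~Roos, \emph{A shorter proof of Kanter's Bessel function concentration bound}, Probab. Theory Related Fields \textbf{139} (2007), 191--205.

\bibitem{Min}
J.~Mineka, \emph{A criterion for tail events for sums of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{25} (1973), 163--170.

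\bibitem{PW}
R.~E.~A.~C.~Paley and N.~Wiener, \emph{Fourier Transforms in the Complex Domain}, AMS Colloquium Publications 19, 1934.

\bibitem{VMV}
K.~Van Acoleyen, M.~Mari\"en and F.~Verstraete, \emph{Entanglement rates and area laws}, Phys. Rev. Lett. \textbf{111} (2013), 170501.

\end{thebibliography}
\end{document}
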